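\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterproposition}{Proposition}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\renewcommand{\theletterproposition}{\Alph{letterproposition}}

\begin{document}

\begin{center}
\Large\textsc{Surfaces with extremal cotangent dimension\\ below the Bogomolov line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}
By a theorem of Bogomolov, a minimal surface of general type with $K^2>6\chi$ has big cotangent bundle. We prove that, up to an additive constant, the Chern numbers say nothing else about the existence of symmetric differentials. There is a constant $C$ such that every pair of integers with $2\chi-6\leqslant K^2\leqslant 6\chi-C$ is realized by a simply connected minimal surface with no nonzero symmetric differential. Its cotangent bundle is not even pseudoeffective, yet the surface deforms to one with big cotangent bundle. The vanishing is forced by the critical points of a fibration. Away from the line $K^2=6\chi$ we use pencils of curves with many elliptic tails, and near it we use quotients of singular hypersurfaces in abelian threefolds.

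\medskip
\noindent\textbf{keywords:} symmetric differentials; cotangent dimension; geography of surfaces; big cotangent bundle; pseudoeffective cotangent bundle; Campana fibrations

\section{Introduction}

The relation between the invariants $(K^2,\chi)$ of a minimal surface of general type and its symmetric differentials goes back to Bogomolov \cite{Bog}. He showed that the cotangent bundle is big as soon as $c_1^2>c_2$, that is $K^2>6\chi$, and deduced that such a surface has finitely many rational and elliptic curves. McQuillan \cite{McQ} proved the Green--Griffiths--Lang conjecture in the same range. (A proof for all surfaces of general type has recently been announced in \cite{EC}.) We call $K^2=6\chi$ the \emph{Bogomolov line}.

Between the Noether line $K^2=2\chi-6$ and the Bogomolov line, our knowledge comes from special families. Campana \cite{Cam22} remarks that no general pattern has emerged there. Smooth surfaces in $\PP^3$ have no symmetric differentials \cite{Bru,Sak}, and the same holds for smooth surfaces in the regular locus of a weighted projective $3$-space \cite{Xu}. On the other hand, enough $(-2)$-curves make the cotangent bundle big \cite{BD,RR,BTV,ADW,LX}, so that both behaviors can occur in one deformation class. Brotbek, De Oliveira and Rousseau \cite{BDR} studied the geography of these two extremes at low slope. They proved that generic surfaces on the Noether line have no symmetric differentials, while special ones with $p_g=5k-2$, $k\geqslant5$, have big cotangent bundle.

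We show that both extremes occur together at every point between the two lines, apart from a strip of bounded width.

\begin{lettertheorem}\label{thm:A} (Theorem \ref{main})
There is a constant $C$ with the following property. For all integers $K^2,\chi$ with
\[2\chi-6\leqslant K^2\leqslant 6\chi-C\]
there is a smooth proper family $(X_s)$, over a disc, of simply connected minimal surfaces of general type with these invariants, such that $\Omega^1_{X_0}$ is big and $\Omega^1_{X_s}$ is not pseudoeffective for $s\neq0$. In particular
\[H^0(X_s,S^m\Omega^1_{X_s})=0\qquad\text{for all }m\geqslant1\text{ and }s\neq0.\]
\end{lettertheorem}

This is a converse to Bogomolov's theorem. Any condition on the Chern numbers of a minimal surface of general type that guarantees a single symmetric differential must imply $c_1^2>c_2-2C$. We do not optimize $C$, and we leave open the finitely many lines $6\chi-C<K^2\leqslant6\chi$.

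Section 2 collects the results that we quote. In section 3 we restrict symmetric differentials to the fibers of a fibration and obtain a vanishing criterion.

\begin{letterproposition} (Proposition \ref{crit})
Let $f:X\to\PP^1$ be a fibration with finitely many critical points. Let $\pi$ be the blow-up of some of them, with exceptional curves $e_i$. If $\pi^*K_{X/\PP^1}-\sum e_i$ is not pseudoeffective, then $\Omega^1_X$ is not pseudoeffective.
\end{letterproposition}

In section 4 we apply this to surfaces with many simple elliptic singularities. The use of such singularities to fill in Chern numbers is due to Persson \cite{Per}. Each of them weakens the criterion, so the point is to impose enough of them to pass from one family of curves to the next while the criterion still holds.

\begin{lettertheorem} (Theorem \ref{low})
Let $\varepsilon>0$. For $\chi$ large, every pair with $2\chi-6\leqslant K^2\leqslant(6-\varepsilon)\chi$ is realized by a minimal surface of general type whose cotangent bundle is not pseudoeffective.
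\end{lettertheorem}

Approaching the Bogomolov line in distance, and not only in slope, requires other surfaces. For surfaces in $\PP^3$, for instance, $6\chi-K^2$ grows like $\chi^{2/3}$. In section 5 we start from ample divisors in abelian threefolds, which lie on the line and do have symmetric differentials. We divide by a group of order four. Its fixed points kill the differentials with enough room to spare for many multiple points, which we use to adjust the invariants.

\begin{lettertheorem} (Theorem \ref{high})
There are $\delta_0,\varepsilon>0$ such that every pair with $\delta_0\leqslant6\chi-K^2\leqslant\varepsilon\chi$ is realized by a minimal surface of general type whose cotangent bundle is not pseudoeffective.
\end{lettertheorem}

In section 6 we find a member with big cotangent bundle in each of these families, using the criteria of \cite{BDR} and \cite{ADW}.

\section{Background on the cotangent dimension of surfaces}

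\subsection{Minimal cotangent dimension}

We work over $\CC$. As in \cite{BDR}, a smooth projective surface $X$ has \emph{minimal cotangent dimension} if $H^0(X,S^m\Omega^1_X)=0$ for all $m\geqslant1$, and \emph{maximal cotangent dimension} if $\Omega^1_X$ is big. The words big and pseudoeffective refer to $\cO(1)$ on $\PP(\Omega^1_X)$. If $\Omega^1_X$ is not pseudoeffective, the cotangent dimension is minimal.

For a pseudoeffective divisor $D$ on a projective manifold there is an ample divisor $H$ with $H^0(mD+H)\neq0$ for all $m\geqslant1$ \cite[V.1.4]{Nak}. Hence $\Omega^1_X$ is not pseudoeffective provided that
\begin{equation}\label{npsef}
\text{for every line bundle $A$,}\qquad H^0(X,S^m\Omega^1_X\otimes A)=0\quad\text{for }m\gg0 .
\end{equation}

\subsection{Maximal cotangent dimension}

Put $\delta(X)=6\chi(\cO_X)-K_X^2=\frac12(c_2-c_1^2)$. We use the following three results.

\medskip\noindent
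\textbf{(Campana fibrations)} \cite{BDR} Let $f:X\to B$ be a fibration with general fiber of genus at least $2$, and let $m_p$ be the least multiplicity of a component of $f^{-1}(p)$. If $K_B+\sum(1-1/m_p)p$ has positive degree, then $\Omega^1_X$ is big. For $B=\PP^1$ it is enough to have five fibers with no component of multiplicity one.

\medskip\noindent
\textbf{(Nodes)} Let $X$ be of general type and the minimal resolution of a projective surface whose singularities are $\ell$ nodes. If $\ell>\frac94\delta(X)$, then $\Omega^1_X$ is big. This is the criterion of \cite[Part I, Theorem 1.1]{ADW}, with the local invariant $4/27$ of a node from \cite{BTV}.

\medskip\noindent
\textbf{(Simultaneous resolution)} \cite{Bri} Consider a flat proper family over a disc whose fibers are surfaces with at worst rational double points. After shrinking the disc and making a finite base change, the minimal resolutions of the fibers form a smooth proper family.

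\section{Symmetric differentials and the critical points of a fibration}

Let $f:X\to B$ be a morphism from a smooth projective surface onto a smooth curve, with finitely many critical points. Put $K_f=K_X-f^*K_B$. The complex
\[0\longrightarrow f^*K_B\xrightarrow{\ df\ }\Omega^1_X\xrightarrow{\ \wedge df\ }K_f\longrightarrow0\]
is exact away from the critical points, and both maps vanish at those points. The usual filtration of $S^m\Omega^1_X$ by powers of $df$ then gives the following.

\begin{lemma}\label{lead}
Let $A$ be a line bundle and $0\neq\omega\in H^0(X,S^m\Omega^1_X\otimes A)$. There are $j,k\geqslant0$ with $j+k=m$ and a factorization
\[\omega=(df)^k\omega',\qquad \omega'\in H^0(X,S^j\Omega^1_X\otimes f^*K_B^{k}\otimes A),\]
such that the image $\bar\omega$ of $\omega'$ in $H^0(X,K_f^{j}\otimes f^*K_B^k\otimes A)$ is nonzero. The section $\bar\omega$ vanishes to order at least $j$ at every critical point.
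\end{lemma}

\begin{proof}
If the image of $\omega$ in $K_f^m\otimes A$ is zero, then $\omega$ is divisible by $df$ away from the critical points. The quotient extends by Hartogs' theorem. Repeat until the image is nonzero. The last assertion holds because $S^j\Omega^1_X\to K_f^j$ vanishes to order at least $j$ at a critical point.
\end{proof}

\begin{proposition}\label{crit}
Assume $B=\PP^1$. Let $\pi:\widehat X\to X$ be the blow-up of some critical points of $f$, with exceptional curves $e_i$. If $\xi=\pi^*K_f-\sum e_i$ is not pseudoeffective, then $\Omega^1_X$ is not pseudoeffective.
\end{proposition}

\begin{proof}
Choose an ample divisor $N$ on $\widehat X$ with $N\cdot\xi<0$, and let $F$ be a fiber of $f\circ\pi$. If $H^0(X,S^m\Omega^1_X\otimes A)\neq0$, Lemma \ref{lead} shows that $j\xi-2kF+\pi^*A$ is effective for some $j+k=m$. Therefore
\[j\,|N\cdot\xi|+2k\,N\cdot F\leqslant N\cdot\pi^*A .\]
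This bounds $m$, so \eqref{npsef} holds.
\end{proof}

In section 5 we also need a known property of nodes (see \cite{BTV}), whose short proof we recall.

\begin{lemma}\label{node}
Let $\omega$ be a holomorphic symmetric differential of degree $m$ near the exceptional curve of the minimal resolution of $\CC^2/\{\pm1\}$. Its pullback to $\CC^2$ vanishes to order at least $m/3$ at the origin.
\end{lemma}

\begin{proof}
The pullback is holomorphic by Hartogs' theorem. Let $\omega_i\neq0$ be its part whose coefficients are homogeneous of degree $i$ in the coordinates $u,v$. It has weight $i+m$ under scaling. In the chart $s=u^2$, $w=v/u$ of the resolution it is a sum of terms $h(w)s^e\,ds^{m-l}dw^l$ with $e\geqslant0$ and $2e+2(m-l)=i+m$. So $l\geqslant(m-i)/2$ in each term, and $u\,dv-v\,du$ divides $\omega_i$ at least $(m-i)/2$ times. Comparing degrees in $u,v$ gives $i\geqslant(m-i)/2$.
\end{proof}

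\section{Minimal cotangent dimension for pencils with elliptic tails}

\subsection{Local conditions in general position}

We will impose a number of singular points proportional to the degree of the equation. The next lemma allows this up to the limit given by counting parameters.

\begin{lemma}\label{bal}
Let $V$ be an irreducible representation of dimension $n$ of a connected algebraic group $G$, and let $t_1,\dots,t_r\in\CC$ be distinct. Let $\Lambda_i\subset V[[t-t_i]]$ be a submodule of colength $\ell_i$ containing $(t-t_i)^kV[[t-t_i]]$. For $\gamma\in G^r$, let $\cE_\gamma\subset V\otimes\cO_{\PP^1}$ be the sheaf of sections lying in $\gamma_i\Lambda_i$ at each $t_i$. Then for general $\gamma$ the bundle $\cE_\gamma(d)$ is globally generated whenever
\[d\geqslant\frac1n\sum\ell_i+kn .\]
\end{lemma}

\begin{proof}
Let $U\subset G^r$ be the dense open set where $\cE_\gamma$ has its generic splitting $\bigoplus\cO(-e_j)$, with $e_1\leqslant\dots\leqslant e_n$. Since $\sum e_j=\sum\ell_i$, it suffices to prove $e_{j+1}-e_j\leqslant k$ for all $j$.

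Suppose $e_{j+1}>e_j+k$. Let $W_\gamma\subset V\otimes\CC(t)$ be the $j$-dimensional subspace spanned by $H^0(\cE_\gamma(e_j))$. It is also the span of $H^0(\cE_\gamma(e_j+k))$. If $\gamma,\gamma'\in U$ differ only in the $i$-th entry, multiplication by $(t-t_i)^k$ sends $H^0(\cE_\gamma(e_j))$ into $H^0(\cE_{\gamma'}(e_j+k))$. Hence $W_\gamma=W_{\gamma'}$.

Any point of $U$ can be joined to a general point by changing one entry at a time inside $U$. So $W_\gamma$ does not depend on $\gamma$. As $U$ is stable under the diagonal action of $G$, this subspace is $G$-invariant. But $G$ spans $\operatorname{End}V$ by Burnside's theorem and $0<j<n$, a contradiction.
\end{proof}

\subsection{The surfaces}\label{surf}

For a pair $(a,b)$ put
\[g=(a-1)(b-1),\qquad\kappa=6g-2(a+b-1).\]
A \emph{type} is one of the triples $(a,b,\rho)$ in the table below, or a triple with $a\geqslant6$ even, $b$ the least multiple of $3$ greater than $a$, and $\rho=4a/9$. The \emph{interval} of a type is $\bigl(\frac\kappa g,\frac{\kappa-\rho}{g-\rho}\bigr)$.
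\[
\begin{array}{ccccc}
\toprule
(a,b)&g&\kappa&\rho&\text{interval}\\
\midrule
(3,2)&2&4&7/6&(2,\ 17/5)\\
(6,2)&5&16&3/2&(16/5,\ 29/7)\\
(4,3)&6&24&5/4&(4,\ 91/19)\\
(6,3)&10&44&7/4&(22/5,\ 169/33)\\
(4,6)&15&72&16/9&(24/5,\ 632/119)\\
\bottomrule
\end{array}
\]
Substitution shows that every type satisfies
\begin{equation}\label{room}
\rho<g,\qquad \rho\leqslant\frac{2a+1}6\ \text{ if }b=2,\qquad\rho\leqslant\frac{(a+1)(b+1)}{16}\ \text{ if }b\geqslant3,
\end{equation}
and $\psi(\rho)\leqslant0$, where $\psi$ is the strictly increasing function
\begin{equation}\label{psi}
\psi(x)=-4a+9x+\frac{g-1}{a(b-1)}\max\{0,\,4(a+1-b)-3x\}.
\end{equation}

Fix a type and $\eta>0$. Let $c,r,r'$ be integers with
\begin{equation}\label{range}
0\leqslant r\leqslant(\rho-\eta)c,\qquad0\leqslant r'<\kappa-g,
\end{equation}
where $c$ is large in terms of the type and $\eta$. We consider surfaces $\{\Phi=0\}$, fibered in curves of genus $g$ over the projective $t$-line. They are defined by a polynomial $P\in V[t]$ of degree at most $d$, as follows.
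\begin{itemize}
\item If $b=2$, then $V$ is the space of binary forms of degree $2a$, $G=SL_2$, $d=2c$ and $\Phi=y^2-P(x,t)$. The surface is a double cover of $\PP^1\times\PP^1$.
\item If $b\geqslant3$, then $V$ is the space of forms of bidegree $(a,b)$, $G=SL_2\times SL_2$, $d=c$ and $\Phi=P(x,y,t)$. The surface lies in $(\PP^1)^3$.
\end{itemize}

We mark $r+r'$ distinct fibers. At each of them we change coordinates by a general element of $G$, translate $t$ so that the fiber is $t=0$, and impose one of the following conditions at the origin.
\begin{itemize}
\item[(I)] On $r$ fibers, $\Phi$ has order at least $6$ when $(x,y,t)$ have weights $(2,3,1)$.
\item[(II)] On $r'$ fibers, $\Phi$ has order at least $4$ when $(x,y,t)$ have weights $(1,2,1)$.
\end{itemize}
These conditions define a sheaf $\cE\subset V\otimes\cO_{\PP^1}$. Condition (I) has colength $12$ if $b=2$ and $16$ if $b\geqslant3$. By Lemma \ref{bal}, \eqref{room} and \eqref{range},
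\begin{equation}\label{gg}
\cE(d-24)\text{ is globally generated.}
\end{equation}
The margin $24$ will be used in section 6.

\begin{proposition}\label{inv1}
For general $P\in H^0(\cE(d))$, the minimal resolution $X$ of $\{\Phi=0\}$ is a minimal surface of general type. The fibers of $f=t:X\to\PP^1$ are reduced and nodal, and
\begin{equation}\label{invs}
\chi(\cO_X)+g-1=gc-r-r',\qquad K_X^2+8(g-1)=K_f^2=\kappa c-r-2r'.
\end{equation}
The unmarked fibers contain $\nu=(12g-\kappa)c-12r-12r'$ nodes in total.
\end{proposition}

\begin{proof}
By \eqref{gg}, $P$ can take any value in $V$ on an unmarked fiber. So the surface is smooth along these fibers, by Bertini's theorem. Since $V$ generates $2$-jets, a dimension count shows that they are nodal.

On a marked fiber, $P$ restricts to a general member of a system whose only base point is the origin. The weighted initial form of $\Phi$ at the origin is also general, because $V[t]$ contains all the monomials that can occur in it. So the origin is a simple elliptic singularity of type $\widetilde E_8$ in case (I) and $\widetilde E_7$ in case (II) \cite{Sai}. The weighted blow-up resolves it. The exceptional curve $E$ is smooth elliptic, with discrepancy $-1$, and $E^2=-1$ or $-2$ respectively. The function $t$ has order one along $E$, and the rest of the fiber meets $E$ transversally in one or two points respectively.

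Adjunction gives
\[K_f=\cO(a-2,b-2,c)-\sum E,\]
where the middle entry is omitted if $b=2$. For a smooth surface in the same class the two quantities in \eqref{invs} are $gc$ and $\kappa c$. Each marked point lowers $\chi$ by $1$ and adds $E^2$ to $K^2$, which proves \eqref{invs}. By Noether's formula the fibers have $12(gc-r-r')-K_f^2$ nodes. Of these, $r+2r'$ lie in marked fibers, and this gives $\nu$.

Forms of degree $(a-2,b-2,c-2)$ vanishing at the marked points give sections of $K_X$. Apply Lemma \ref{bal} to the $g$-dimensional representation of forms of degree $(a-2,b-2)$, with conditions of colength one. Since $\rho<g$, these sections have no common zero outside the curves $E$ and do not all vanish on any $E$. Hence $K_X$ is nef. Finally $K_X^2>0$ for $c$ large.
\end{proof}

\subsection{Vanishing and geography}

\begin{proposition}\label{van1}
For general $P$, the bundle $\Omega^1_X$ is not pseudoeffective.
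\end{proposition}

\begin{proof}
Let $F$ be a fiber of $f$ and $H$ a fiber of $x:X\to\PP^1$. Then
\[H^2=0,\qquad H\cdot F=b,\qquad K_f\cdot H=2(b-1)c.\]
On the surface, $\partial\Phi/\partial y$ is a section of $\cO(a,b-2,c)$. It has order $3$ along the curves $E$ of kind (I) and order $2$ along those of kind (II). Let $R$ be the rest of its divisor, so that
\[R\sim K_f+2H-2\sum_{\rm(I)}E-\sum_{\rm(II)}E .\]
The curve $R$ passes through the $\nu$ nodes of the unmarked fibers. It is smooth there, since the Hessian of a node is nondegenerate.

Blow up these $\nu$ points. Let $\xi$ be as in Proposition \ref{crit}, and let $R_0$ be the strict transform of $R$. Using $12g-\kappa=\kappa+4(a+b-1)$ we find
\begin{align*}
\xi\cdot R_0&=K_f\cdot R-\nu=-4ac+9r+8r',\\
R_0^2&=R^2-\nu=4(b-a-1)c+3r+4r',\\
R_0\cdot F&=2a(b-1),\qquad\xi\cdot F=2g-2 .
\end{align*}
Put
\[N=R_0+\frac{\max\{0,-R_0^2\}}{2a(b-1)}\,F,\]
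so that $N\cdot R_0\geqslant0$. We claim that $N$ is nef.

No component of $R$ lies in a marked fiber. This is clear if $b=2$. If $b\geqslant3$, such a component would be a line $x=\mathrm{const}$. But the marked fiber of $\{\Phi=0\}$ is connected and is singular only at the origin, where its branches are tangent to $y=0$.

Now consider the pairs $(P,p)$, with $p$ outside the marked fibers, such that $\Phi(p)=\frac{\partial\Phi}{\partial y}(p)=0$. By \eqref{gg} they form a vector bundle over an irreducible variety of points $p$, namely an open set of $(\PP^1)^3$, or of $\{y=0\}$ if $b=2$. So as $P$ varies, monodromy permutes the components of $R_0$ transitively. It preserves the class $N$. All the components therefore have the same degree on $N$, and this degree is nonnegative. The claim follows.

By \eqref{psi} and \eqref{range},
\[\xi\cdot N=c\,\psi(r/c)+O(1)\leqslant c\,\psi(\rho-\eta)+O(1),\]
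where $O(1)$ depends only on the type. This is negative for $c$ large. So $\xi$ is not pseudoeffective, and Proposition \ref{crit} applies.
\end{proof}

\begin{theorem}\label{low}
Let $\varepsilon>0$. For $\chi$ large, every pair of integers with $2\chi-6\leqslant K^2\leqslant(6-\varepsilon)\chi$ is realized by a surface of Proposition \ref{van1}.
\end{theorem}

\begin{proof}
We first check that the intervals of the types cover $(2,6)$. Consecutive intervals in the table overlap, and the interval of $(6,9)$ begins at $53/10<632/119$. For a type outside the table, the distance from the right end of its interval to $6$ is
\[\frac{2(b-1)-2a/9}{g-4a/9}\leqslant\frac2{a-1}.\]
The next type is $(a+2,b')$ with $b'\leqslant a+5$. The distance from its left end to $6$ exceeds
\[\frac2{a+1}+\frac2{a+4}>\frac2{a-1}.\]
So each interval begins before the previous one ends, and the right ends tend to $6$.

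By compactness it is enough to treat the pairs whose slope $K^2/\chi$ lies in a fixed compact subset of one interval, together with the pairs satisfying $2\chi-6\leqslant K^2\leqslant3\chi$. For the latter we use the type $(3,2)$.

Subtracting the two equations \eqref{invs} determines $(\kappa-g)c-r'$. This determines $c$ and $r'$ with $0\leqslant r'<\kappa-g$, and then $r$. As $\chi\to\infty$ we have $c\to\infty$ and
\[\frac{K^2}\chi=\frac{\kappa-r/c}{g-r/c}+o(1).\]
For slopes in a compact subset of the interval, \eqref{range} therefore holds with a fixed $\eta$. In the remaining case the upper bound on $r$ follows in the same way, and $r=K^2-2\chi+6\geqslant0$.
\end{proof}

\section{Minimal cotangent dimension near the Bogomolov line}

\subsection{Quotients of hypersurfaces in abelian threefolds}

Let $S'$ be an abelian surface whose N\'eron--Severi group is generated by a symmetric ample line bundle $M$ with $M^2=2n$. Let $S\to S'$ be an isogeny with kernel $\{0,e\}$ of order two. Let $L$ be the pullback of $M^{\otimes2}$, so that $L^2=16n$.

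By Steffens' theorem \cite{Ste} and homogeneity, the Seshadri constant of $M$ is at least $\lfloor\sqrt{2n}\rfloor$ at every point. The same bound follows for $L$. Kodaira vanishing on a blow-up then gives an integer $n_0$ such that, for $n\geqslant n_0$,
\begin{equation}\label{jets}
\text{the $30$-jets of a section of $L$ can be prescribed at any $168$ points.}
\end{equation}
Assume $n\geqslant n_0$. Let $T$ be an elliptic curve and $L_T=\cO_T(2c\cdot0)$, with $c\geqslant2$. The involutions
\[\tau(x,z)=(-x,z),\qquad\sigma(x,z)=(e-x,-z)\]
generate a group $G\simeq(\ZZ/2)^2$ acting on $S\times T$. The element $\tau$ fixes the $16$ curves $S[2]\times T$. The element $\sigma$ fixes $64$ points, none of them on these curves, and $\sigma\tau$ has no fixed point. The bundles $L$ and $L_T$ are pulled back from $S'/\{\pm1\}$ and $T/\{\pm1\}$. So $G$ acts on $L\boxtimes L_T$, and stabilizers act trivially on its fibers.

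Fix points $x_1,\dots,x_{41}\in S$ whose $G$-orbits are free and disjoint, and let $\Sigma$ be the union of these orbits. A \emph{marking} consists of effective divisors $D_1,\dots,D_{41}$ on $T$, each of degree at most $2c-2$, whose nonzero coefficients lie between $2$ and $30$. If $z$ appears in $D_h$ with coefficient $\mu$, we give the four points of the orbit of $(x_h,z)$ multiplicity $\mu$. Let $\mu_1,\dots,\mu_r$ list these coefficients, one for each marked orbit.

Let $W$ be the space of sections of $L\boxtimes L_T$ that vanish at the marked points with at least the given multiplicities. Put
\[W^-=\{P\in W:\ \tau P=P,\ \sigma P=-P\}.\]
Let $Y$ be the blow-up of $S\times T$ at the marked points, and let $Z\subset Y$ be the strict transform of $\{P=0\}$.

\begin{lemma}\label{gen}
For general $P\in W^-$ the following hold.
\begin{enumerate}
\item $Z$ is a smooth ample divisor. At each marked point, $P$ has the given multiplicity and a general tangent cone.
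\item $Z$ contains the $64$ fixed points of $\sigma$, and $dz|_Z$ is nonzero at each of them.
\item $Z$ contains $32c$ fixed points of $\tau$. At each such point $(x_0,z_0)$, the function $z-z_0$ vanishes on $Z$ to order exactly two.
\item The map $z:Z\to T$ has finitely many critical points.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two kinds of products $\theta(x)s(z)\in W$, supplied by \eqref{jets}, and project them to $W^-$.

In the first kind, $\theta$ has zero $30$-jet on $\Sigma$ and $s$ is arbitrary. Given $x\notin\Sigma$, we may prescribe the jet of $\theta$ at $x$ and make it zero on the rest of $Gx$. After projection we obtain the following.
\begin{itemize}
\item If $x$ has a free orbit, $W^-$ generates $1$-jets along $\{x\}\times T$.
\item If $2x=0$, the constant and quadratic Taylor coefficients of $P$ along $\{x\}\times T$ are arbitrary sections of $L_T$.
\item If $2x=e$, the only base points on $\{x\}\times T$ are the fixed points of $\sigma$, and the linear part of $P$ at each of them is arbitrary.
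\end{itemize}

In the second kind, the $30$-jet of $\theta$ is a homogeneous polynomial of degree $i$ at $x_h$ and is zero on the rest of $\Sigma$. The section $s$ vanishes to order at least $\mu-i$ at each point of $D_h$ of coefficient $\mu>i$. Such $s$ are the sections of a line bundle of degree at least $2$ on $T$, which is globally generated. So these products generate the ideal of the marked points along $\{x_h\}\times T$. Their projections do too, since the other terms of the average have order greater than $30$ along this curve.

Bertini's theorem now gives (2), (3), and (1) except for ampleness. The space $W$ defines a morphism on $Y$ that is an immersion away from $\Sigma\times T$. It contracts no curve in an exceptional plane. It does not contract the transforms of the curves in $\Sigma\times T$, on which $Z$ has degree $2c-\deg D_h>0$. So the morphism is finite and $Z$ is ample.

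Where $1$-jets are generated, a critical point imposes three conditions on $P$, so there are finitely many such points. The remaining locus consists of finitely many curves $\{x\}\times T$, none contained in $\{P=0\}$, and the exceptional curves of $Z$. Each exceptional curve has multiplicity one in its fiber over $T$. This proves (4).
\end{proof}

The singularities of $Z/G$ are $16c+32$ nodes. Let $X$ be its minimal resolution.

\begin{proposition}\label{inv2}
The surface $X$ is simply connected, minimal and of general type, with
\[\chi(\cO_X)=4nc+2c+4-\sum\binom{\mu_i}3,\qquad\delta(X)=12c+24-\sum\mu_i(\mu_i-2).\]
\end{proposition}

\begin{proof}
Let $E$ run over the exceptional curves of $Z$. The class $K_Z=Z|_Z+2\sum E$ is big. It is nef because $Z$ is ample and $K_Z\cdot E=\mu(\mu-2)\geqslant0$. The quotient map is \'etale in codimension one, so $K_X$ is nef and big.

Since $(L\boxtimes L_T)^3=96nc$, the formulas for ordinary multiple points give
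\[K_Z^2=96nc-4\sum\mu_i(\mu_i-2)^2,\qquad\chi(\cO_Z)=16nc-4\sum\binom{\mu_i}3 .\]
We have $K_X^2=K_Z^2/4$, and comparing Euler numbers gives $\chi(\cO_X)=\chi(\cO_Z)/4+(16c+32)/8$. The stated invariants follow.

By the Lefschetz theorem, $\pi_1(Z)$ is the lattice $\Lambda_S\times\Lambda_T$ of $S\times T$. The lifts of $G$ to the universal cover of $Z$ form a group generated by the maps
\[(x,z)\mapsto(\lambda-x,z),\qquad(x,z)\mapsto(\tilde e+\lambda-x,\lambda'-z)\qquad(\lambda\in\Lambda_S,\ \lambda'\in\Lambda_T),\]
where $\tilde e$ lifts $e$. Each of them has a fixed point, because $Z$ meets every fixed curve of $\tau$ and contains every fixed point of $\sigma$. By Armstrong's theorem \cite{Arm}, the fundamental group of $Z/G$ is the quotient of this group by the subgroup generated by elements with fixed points. So it is trivial, and resolving nodes does not change it.
\end{proof}

\subsection{Vanishing and geography}

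\begin{proposition}\label{van2}
If all $\mu_i\geqslant3$ and $\sum\mu_i(\mu_i-2)\leqslant c$, then $\Omega^1_X$ is not pseudoeffective.
\end{proposition}

\begin{proof}
Every line bundle on $X$ embeds in the pullback of a sufficiently ample line bundle on $Z/G$. So it suffices to prove \eqref{npsef} for $A$ pulled back from $Z/G$. We also write $A$ for the pullback to $Z$.

A nonzero section of $S^m\Omega^1_X\otimes A$ gives a section $\omega$ of $S^m\Omega^1_Z\otimes A$. Apply Lemma \ref{lead} to $z:Z\to T$ and write
\[\omega=(dz)^k\omega',\qquad j+k=m,\qquad0\neq\bar\omega\in H^0(Z,K_Z^j\otimes A).\]
We bound $j$ using the fixed points of $\tau$, and then $m$ using a fixed point of $\sigma$.

\medskip\noindent\emph{Step 1: $\omega'$ vanishes to order at least $j/3$ at each fixed point of $\tau$.}
By Lemma \ref{gen}(3), $z-z_0$ descends to a function near the corresponding $(-2)$-curve of $X$, and has order one along that curve. So $dz$ has isolated zeros there. Since $\omega$ is holomorphic on $X$, Hartogs' theorem shows that $\omega'=\omega/(dz)^k$ is holomorphic near the curve. Lemma \ref{node} applies to $\omega'$.

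\medskip\noindent\emph{Step 2: $j$ is bounded in terms of $A$.}
For $0\neq\alpha\in H^0(S,\Omega^1_S)$, the divisor of $\alpha\wedge dz$ on $Z$ is $\sum E+\Gamma_\alpha$. Here $\Gamma_\alpha$ is the strict transform of the polar curve $\{\partial_vP=0\}$, where $v$ spans $\ker\alpha$. At a point of multiplicity $\mu$ we have $\Gamma_\alpha\cdot E=\mu(\mu-1)$. The pencil $(\Gamma_\alpha)$ has no base point on $E$, since the tangent cone is general. Its base points elsewhere are the critical points of $z$, which include the $32c$ fixed points of $\tau$.

Choose a general basis $\alpha,\beta$. Then $\Gamma_\alpha$ is reduced, and
\[\varphi=\bar\omega/(\beta\wedge dz)^j\]
restricts to a nonzero meromorphic section of $A$ on each component of its normalization.

Away from the curves $E$, write $\omega'$ locally as a polynomial in $\alpha,\beta,dz$ with holomorphic coefficients. On $\Gamma_\alpha$ the section $\varphi$ equals the coefficient of $\beta^j$, so it has no pole there. At a fixed point of $\tau$ the forms $\alpha,\beta$ are a frame of $\Omega^1_Z$, so $\varphi$ has a zero of order at least $j/3$ by Step 1. The poles of $\varphi$ on a curve $E$ have total order at most $j\,\Gamma_\alpha\cdot E$. Since $\mu-1\leqslant2(\mu-2)$ for $\mu\geqslant3$, we obtain
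\[A\cdot\Gamma_\alpha\ \geqslant\ \frac{32c}3\,j-4j\sum\mu_i(\mu_i-1)\ \geqslant\ \Bigl(\frac{32}3-8\Bigr)cj .\]
The left side does not depend on $\omega$ or $\alpha$, so $j$ is bounded.

\medskip\noindent\emph{Step 3: $m$ is bounded in terms of $A$.}
Let $q$ be a fixed point of $\sigma$. By Lemma \ref{node}, $\omega$ vanishes to order at least $m/3$ at $q$. So does $\omega'$, because $dz$ is nonzero at $q$. By Step 2, $\omega'$ is a nonzero element of one of finitely many finite-dimensional spaces $H^0(Z,S^j\Omega^1_Z\otimes A)$. Its order at $q$ is therefore bounded, and so is $m$.
\end{proof}

\begin{theorem}\label{high}
There are $\delta_0,\varepsilon>0$ such that every pair of integers with $\delta_0\leqslant6\chi-K^2\leqslant\varepsilon\chi$ is realized by a surface of Proposition \ref{van2} with $c\geqslant28$ and $D_2=\dots=D_{41}=0$.
\end{theorem}

\begin{proof}
For $\mu=3,4,5,30$ the vectors $\bigl(\mu(\mu-2),\binom\mu3\bigr)$ are
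\[(3,1),\qquad(8,4),\qquad(15,10),\qquad(840,4060).\]
They generate $\ZZ^2$ as a group. Hence the monoid they generate contains all lattice points $(u,v)$ in some translate of the cone $\frac13u\leqslant v\leqslant\frac{29}6u$.

Given $\chi$ and $\delta=6\chi-K^2$, put
\[c=\Bigl\lfloor\frac{\delta-24}{11}\Bigr\rfloor,\qquad u=12c+24-\delta,\]
so that $c-10\leqslant u\leqslant c$. Choose the integer $n$ for which
\[v=4nc+2c+4-\chi\ \in\ \bigl[\tfrac12c,\tfrac92c\bigr).\]
If $\delta_0$ is large, then $c\geqslant28$ and $(u,v)$ lies in the monoid. If $\varepsilon$ is small, then $n\geqslant n_0$.

This gives multiplicities $\mu_i\in\{3,4,5,30\}$ with $\sum\mu_i\leqslant u\leqslant c$. We take them as the coefficients of $D_1$. Proposition \ref{van2} applies, and Proposition \ref{inv2} gives the required invariants.
\end{proof}

\section{Maximal cotangent dimension in the same families}

\subsection{Campana fibers}

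Fibers with no component of multiplicity one were studied in \cite{Cam05,Sto}. In genus $2$ the fiber below, with two $E_7$ points, is the one used in \cite{BDR}.

\begin{proposition}\label{big1}
Fix data as in section \ref{surf}. There is a smooth proper family $(X_s)$ of simply connected surfaces over a disc, such that $\Omega^1_{X_0}$ is big and $X_s$ is a surface of Proposition \ref{van1} for $s\neq0$.
\end{proposition}

\begin{proof}
By \eqref{gg} we may prescribe $P$ modulo $t^4$ at six unmarked fibers, where $t$ denotes a local parameter. A general $P_0$ with these jets still has general initial forms at the marked points. Its surface is smooth outside those points and the six fibers. At five of the fibers we prescribe
\begin{align*}
P_0&\equiv t\,B_1(x)^3+t^3Q_3&&\text{if }b=2,\\
P_0&\equiv A_0(x)^2B_0(y)^3+t\,A_1(x)^2B_1(y)^3+t^2A_0(x)Q_2+t^3Q_3&&\text{if }b\geqslant3,
\end{align*}
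with general forms $A_i,B_i,Q_i$ of the appropriate degrees. This is possible because $3\mid a$ in the first case, while $2\mid a$ and $3\mid b$ in the second.

The singular points of the surface on such a fiber are the zeros of $B_1$ if $b=2$. If $b\geqslant3$, they are the points $A_0=B_1=0$ and $A_1=B_0=0$. In local coordinates, up to unit coefficients and terms divisible by $t^4$, their equations are
\[w^2+tv^3+t^3+t^2w\,h=0\qquad\text{or}\qquad w^3+tv^2+t^2=0,\]
with $h$ holomorphic. These are rational double points of types $E_7$ and $E_6$.

Neither equation has a solution in power series $v(t),w(t)$ without constant term. In the first, the unique term of lowest order is $w^2$ if $w$ has order one, and $t^3$ otherwise. In the second it is $t^2$. So no local section of the fibration passes through a singular point. None passes through a smooth point of the surface on this fiber, because all components of the fiber are multiple. Hence the fiber of the minimal resolution $X_0$ has no component of multiplicity one. The criterion for Campana fibrations shows that $\Omega^1_{X_0}$ is big.

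If $b=2$, we treat the sixth fiber in the same way. If $b\geqslant3$, we prescribe $x^ay^b+tQ_1$ with $Q_1$ general, which produces only singularities of type $A$. The support of the sixth fiber is then a line or two lines meeting in a point. So it has a simply connected neighborhood, and the same holds after resolving rational double points. Thus $\pi_1(F)\to\pi_1(X_0)$ is trivial for a smooth fiber $F$.

Now take $P_s=P_0+sP_1$ with $P_1\in H^0(\cE(d))$ general and $s$ small. The weighted blow-ups at the marked points give a flat family of surfaces with at worst rational double points. Simultaneous resolution gives the family $(X_s)$.

For $s\neq0$ the fibers of $X_s\to\PP^1$ are reduced, so $\pi_1(F)\to\pi_1(X_s)$ is surjective \cite[Lemma 1.5]{Nor}. The pairs $(X_s,F)$ are all diffeomorphic, so this map is also trivial. Hence every $X_s$ is simply connected.
\end{proof}

\subsection{Nodal degenerations and the main theorem}

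\begin{proposition}\label{big2}
Fix data as in Theorem \ref{high}. There is a smooth proper family $(X_s)$ over a disc, such that $\Omega^1_{X_0}$ is big and $X_s$ is a surface of Proposition \ref{van2} for $s\neq0$.
\end{proposition}

\begin{proof}
Enlarge the marking by letting each of $D_2,\dots,D_{41}$ consist of $c-1$ points with coefficient $2$. Let $P_0$ be general for the enlarged marking. By Proposition \ref{inv2}, the resulting surface $X_0$ is of general type and has the same invariants as before. It is the minimal resolution of a projective surface whose singularities are nodes, at least
\[40(c-1)\geqslant3(12c+24)\geqslant3\,\delta(X_0)\]
in number. By the criterion for nodes, $\Omega^1_{X_0}$ is big.

Let $P_1$ be general for the original marking. Take the strict transforms of $\{P_0+sP_1=0\}$ in the blow-up at the original marked points, and divide by $G$. For small $s$ this is a flat family of nodal surfaces, and simultaneous resolution gives the result.
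\end{proof}

\begin{theorem}\label{main}
There is a constant $C$ such that every pair of integers with $2\chi-6\leqslant K^2\leqslant6\chi-C$ is realized by a smooth proper family $(X_s)$, over a disc, of simply connected minimal surfaces of general type, with $\Omega^1_{X_0}$ big and $\Omega^1_{X_s}$ not pseudoeffective for $s\neq0$.
\end{theorem}

\begin{proof}
Take $\delta_0$ and $\varepsilon$ from Theorem \ref{high}. The inequalities force $\chi\geqslant(C-6)/4$. So we can choose $C\geqslant\delta_0$ large enough for Theorem \ref{low} to apply with this $\varepsilon$.

If $6\chi-K^2\leqslant\varepsilon\chi$, use Theorem \ref{high} with Propositions \ref{inv2} and \ref{big2}. Otherwise use Theorem \ref{low} with Proposition \ref{big1}. In both cases $X_s$ is minimal and of general type for $s\neq0$. The same then holds for $X_0$, because plurigenera are upper semicontinuous and $(-1)$-curves persist under small deformations.
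\end{proof}

\end{document}
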